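# Vertices of the least concave majorant under an arbitrary concave drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparre Andersen showed that the least concave majorant of the empirical distribution function of a uniform sample has about $\log n$ vertices, with Gaussian fluctuations. Groeneboom proved a central limit theorem for the vertices of the majorant of Brownian motion minus a parabola, and outlined a consequence, of order $n^{1/3}$, for smooth strictly decreasing densities. We prove that the number of vertices, which is the number of jumps of the Grenander estimator, is asymptotically normal for *every* nonincreasing density. Its mean and variance are both comparable to one explicit functional of the density, and the normal approximation holds with absolute constants. For Poisson samples, and for Brownian motion with any Lipschitz concave drift, the rate is optimal. We also show that the $n^{1/3}$ formulas for the mean and variance need no smoothness: a moment condition on the logarithm of the density suffices.

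## 1. Introduction

Let $f$ be a nonincreasing density on $(0,\infty)$. Let $N_n$ be the number of segments of positive slope of the least concave majorant of the empirical distribution function of a sample of size $n$ from $f$. This is the number of jumps of the maximum likelihood (Grenander) estimator of $f$. It measures the complexity of the model that the estimator selects [12], and its analogue in regression is the number of degrees of freedom [9].

Two situations have been studied. If $f$ is uniform, $N_n$ is distributed as the number of cycles of a random permutation [14]. It is therefore asymptotically normal, with mean and variance $\sim\log n$.

The second situation is governed by the process
$$V(a)=\operatorname{argmax}_t\{W(t)-(t-a)^2\},$$
where $W$ is two-sided Brownian motion [5]. Groeneboom [6] showed that the number of jumps of $V$ in $[a,b]$ has mean $k_1(b-a)$ and variance $\sim k_2(b-a)$, and that it is asymptotically normal. Here $k_1\approx2.10848$, and simulation gave $k_2\approx1.029$. He sketched the corresponding result for $N_n$ when $f$ has compact support, $f'$ is continuous, and both stay away from zero. He also suggested that these conditions are too strong.

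We remove all conditions on $f$. Let $Q$ be the quantile function of $f$, and put
$$\ell(p)=-\log f(Q(p)),\qquad 0<p<1,$$
with $\ell=-\infty$ on $(-\infty,0]$ and $\ell=+\infty$ on $[1,\infty)$. With $\sup\emptyset=0$, define
$$\rho(x)=\sup\Big\{r>0:\ r\big[\ell(\tfrac{x+r}n)-\ell(\tfrac{x-r}n)\big]^2\le1\Big\},\qquad \Lambda_n=\int_0^n\frac{dx}{1+\rho(x)}.$$
Roughly, $\rho(x)$ is the number of observations around the quantile $x/n$ over which $f$ cannot be distinguished from a constant.

We write $d(Y)$ for the Kolmogorov distance between $(Y-EY)/\sqrt{\operatorname{var}Y}$ and the standard normal law. Unless stated otherwise, $c$, $C$ and the constants implied by $\asymp$ are positive and absolute.

**Theorem 1.1.** *There is an absolute constant $c_0>0$ such that the following hold for every nonincreasing density $f$ and every $n\ge1$.*

1. $EN_n\asymp\Lambda_n$.
2. *If $EN_n\le c_0n$, then $\operatorname{var}N_n\asymp\Lambda_n$ and*
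$$d(N_n)\le \frac{C\log(2+\Lambda_n)}{\sqrt{\Lambda_n}}.$$
3. *If the sample size is Poisson with mean $n$, the number of jumps $N$ always satisfies $EN\asymp\operatorname{var}N\asymp\Lambda_n$ and $d(N)\le C/\sqrt{\Lambda_n}$.*

Since $\rho(x)\le x$, we have $\Lambda_n\ge\log(1+n)$. For fixed $f$, we have $\rho(np)\to\infty$ at each continuity point $p$ of $\ell$, so $\Lambda_n=o(n)$. This gives the following.

**Corollary 1.1.** *For every nonincreasing density,*
$$\frac{N_n-EN_n}{\sqrt{\operatorname{var}N_n}}\ \xrightarrow{\ \mathcal D\ }\ N(0,1).$$

The next theorem shows how general the cube root formulas of [6] are. In it, $f'$ is the almost everywhere derivative. So $f$ may have flat pieces, jumps, a singular part, a pole at zero and unbounded support.

**Theorem 1.2.** *Suppose that $\int f|\log f|^{2+\eta}<\infty$ for some $\eta>0$. Then $\mathcal I(f)=\int_{\{f>0\}}\{f'^2/(4f)\}^{1/3}$ is finite, and*
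$$n^{-1/3}EN_n\to k_1\mathcal I(f),\qquad n^{-1/3}\operatorname{var}N_n\to k_2\mathcal I(f).$$

For Brownian motion, let $\Psi$ be concave and Lipschitz on $[0,1]$. Define
$$\rho_\Psi(t)=\sup\big\{0<r<\min(t,1-t):\ r[\Psi'(t-r)-\Psi'(t+r)]^2\le1\big\}.$$

**Theorem 1.3.** *Let $N$ be the number of vertices in $[s,t]\subset(0,1)$ of the least concave majorant of $W+\Psi$ on $[0,1]$, and let $\Lambda=\int_s^t du/\rho_\Psi(u)$. If $\Lambda\ge C$, then*
$$EN\asymp\operatorname{var}N\asymp\Lambda,\qquad d(N)\le C/\sqrt\Lambda .$$
*The constants do not depend on $\Psi$, $s$ or $t$.*

The rates in Theorem 1.1(3) and Theorem 1.3 cannot be improved, because $N$ is integer valued.

As observed in [6], the orders $\log n$ and $n^{1/3}$ also occur for convex hulls of uniform samples from a polygon and from a smooth set [4]. For those hulls, Pardon [10] proved a central limit theorem uniformly over all planar convex sets, and Thäle [15] obtained the optimal rate. Pardon's theorem is the model for ours, and $dx/(1+\rho)$ plays the role of his affine-invariant measure.

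The estimates needed here are different. A side of a random polygon depends on a few extreme points, whereas a segment of the majorant depends on all observations below it. Fixing the sample size therefore has a substantial effect on long segments. Local scales similar to $\rho$ are familiar from the risk of monotone estimators [2], and two-sided risk bounds for every signal in isotonic regression are given in [13].

## 2. The number of vertices in an interval

Replace each observation $t$ by $nF(t)$, where $F$ is the distribution function of $f$. The data become a point configuration $\xi$ in $(0,n)$, with $M$ points. Under $\mathbb P$ it is a Poisson process of rate one, and $\mathbb P_n=\mathbb P(\,\cdot\mid M=n)$ describes a sample of size $n$. In Section 2 and in the proofs of Section 3, unmarked expectations refer to $\mathbb P$. Put
$$h(x)=\ell(x/n),\qquad \tau(x)=\int_0^xe^{h}=nQ(x/n),\qquad X_a(x)=\xi(0,x]-e^{-a}\tau(x).$$
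The process $X_a$ is a compensated Poisson process with drift $1-e^{h-a}$.

For a closed interval $K$, a *$K$-vertex* is a point of $\xi$ at which some $X_a$ has its unique maximum over $K$. A *vertex* is a $[0,n]$-vertex, so $N_n$ is the number of vertices under $\mathbb P_n$. Concavity gives the following property.

**(V)** The $K$-vertices depend only on $\xi\cap K$, and enlarging $K$ can only remove them. A $K$-vertex is a vertex if, on each side of it, $K$ contains a vertex or reaches the end of $[0,n]$.

Let $U(a)$ be the largest maximizer of $X_a$ on $[0,n]$. It is either $0$ or a vertex. It is nondecreasing in $a$, and it does not decrease when a point is added to $\xi$.

**Blocks.** The function $\rho$ is 1-Lipschitz, and $\rho(x)\le\min(x,n-x)$. Put $R(x)=1+\rho(x)$ and $x_0=0$, and define
$$m_j=\max\{1,\lfloor\rho(x_{j-1})/8\rfloor\},\qquad x_j=x_{j-1}+m_j,$$
until $x_J=n$. We call $I_j=(x_{j-1},x_j]$ a block, and write $M_j=\xi(I_j)$ and $\bar I_j=[x_{j-2},x_{j+1}]$, truncated at the ends of $[0,n]$. The Lipschitz property gives
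$$m_j\le R(x)\le18m_j\quad(x_{j-1}\le x\le x_j),\qquad \tfrac12\le m_{j+1}/m_j\le2. \tag{2.1}$$
In particular $J\asymp\Lambda_n$. If $m_j\ge2$, then $h$ varies by at most $m_j^{-1/2}$ on $\bar I_j$.

**Typical slopes.** Fix $x\in(0,n)$, and write $R=R(x)$ and $\delta=R^{-1/2}$. Since $h(x+R)-h(x-R)>\delta$, some interval of length $\delta$ between these two values contains $h(x)$. Let $\mathcal A(x)$ be its middle half. For $a\in\mathcal A(x)$,
$$h(x-R)\le a-\delta/4,\qquad h(x+R)\ge a+\delta/4,\qquad |h(x)-a|\le\delta. \tag{2.2}$$
If $R\ge2$, then also $|h-a|\le3\delta$ on $[x-R/4,x+R/4]$.

Let $Z$ be a compensated Poisson process or its negative. For $0<\theta\le1$ and $t\ge1$,
$$\mathbb P\Big\{\sup_{s\ge0}(Z(s)-\theta s)\ge t\Big\}\le e^{-\theta t},\qquad \mathbb P\Big\{\sup_{s\le u}Z(s)\le t\Big\}\le \frac{Ct}{\sqrt u}. \tag{2.3}$$
The first bound follows from the exponential martingale. The second follows by stopping $Z$ and $Z^2-s$ on leaving $[-\sqrt u,t]$.

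Suppose that $u\ge1$, and that the drift of $X_a$ is at least $cu^{-1/2}$ to the left of $y-u$ and at least $-Cu^{-1/2}$ on $(y-u,y)$. The first bound in (2.3) then controls the *overshoot* $O(y)=\sup_{w\le y}\{X_a(w)-X_a(y)\}$:
$$\mathbb P\{O(y)>t\sqrt u\}\le Ce^{-ct}. \tag{2.4}$$
The same holds in reversed time.

The next lemma is the main geometric estimate.

**Lemma 2.1.** *Under both $\mathbb P$ and $\mathbb P_n$, the probability that $r$ given consecutive blocks contain no vertex is at most $Ce^{-cr}$.*

**Proof.** Let $x=x_j$ with $0<j<J$, and let $a\in\mathcal A(x)$. It suffices to bound the probabilities of $\{U(a)\le x_{j-r}\}$ and $\{U(a)>x_{j+r}\}$ by $Ce^{-cr}$. These events are monotone in $\xi$, and $n$ is a median of $M$. Their $\mathbb P_n$-probabilities are therefore at most twice their $\mathbb P$-probabilities, and we may work under $\mathbb P$.

Put
$$y=x_{j-r},\qquad g=\min\{1,(a-h)_+\},\qquad \Gamma=\int_y^ng^2.$$
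The function $g$ is nonincreasing, and the drift of $X_a$ is at least $g/2$ where $g>0$. Let $R_*$ be the least of the numbers $R_i=R(x_i)$, $j-r\le i\le j$, attained at the point $x_*$. We first show that
$$r\le C\{1+\Gamma+\log(R/R_*)\}. \tag{2.5}$$

By (2.2), $x-y\le R(1+16\Gamma)$. So by (2.1), at most $C(1+\Gamma)$ indices have $R_i>R/36$.

For any other index, $h(x_i+R_i)\le a+3\delta\le a+\frac12R_i^{-1/2}$. Since $h(x_i+R_i)-h(x_i-R_i)>R_i^{-1/2}$, we obtain
$$g(x_i-R_i)\ge\tfrac12R_i^{-1/2}. \tag{2.6}$$
Let $\lambda_k$ be the length of $\{w\ge y:g(w)\ge2^{-k-2}\}$. If also $4^k\le R_i<4^{k+1}$, then (2.6) places $x_i$ in $[y,\,y+\lambda_k+4^{k+1}]$. By (2.1) there are at most $C(1+4^{-k}\lambda_k)$ such indices. Now $\sum_k4^{-k}\lambda_k\le C\Gamma$, and at most $2+\log_4(R/R_*)$ values of $k$ occur. This proves (2.5).

We next give two bounds for $\mathbb P\{U(a)\le y\}$. As $w$ decreases from $n$,
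$$\exp\Big\{-\tfrac14\int_{(w,n]}g\,dX_a+\tfrac1{16}\int_w^ng^2\Big\}$$
is a supermartingale, because $e^{\pm\theta}-1\mp\theta\le\theta^2$ for $0\le\theta\le1$. At $w=U(a)$ the first integral is nonpositive, because $g$ is a mixture of indicators of intervals $(0,z]$. The maximal inequality gives
$$\mathbb P\{U(a)\le y\}\le e^{-\Gamma/16}.$$

For the second bound, suppose that $R_*\le R/36$, and put $t=(RR_*)^{1/4}$. The drift is at least $-C\delta$ to the left of $x+R/4$. By (2.6), we can apply (2.4) at $x_*$ with $u=R_*$, which gives
$$\mathbb P\{O(x_*)>t\}\le C\exp\{-c(R/R_*)^{1/4}\}.$$
On an interval of length $t\sqrt R/4\le R/4$ to the right of $x_*$, the drift lowers $X_a$ by at most $Ct$. By (2.3), the probability that $X_a-X_a(x_*)$ stays below $t$ there is at most $C(t/\sqrt R)^{1/2}$. If $U(a)\le y$, one of these two events occurs. Hence
$$\mathbb P\{U(a)\le y\}\le C(R_*/R)^{1/8}.$$
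This is trivial if $R_*>R/36$. Together with (2.5), the two bounds give $Ce^{-cr}$.

For $\{U(a)>x_{j+r}\}$, reverse time and replace $(a-h)_+$ by $(h-a)_+$. The drift becomes $e^{h-a}-1$ and satisfies the same lower bounds. All the martingale estimates above hold for both signs of $Z$. $\square$

We shall use the following description of a walk $S_0,\dots,S_q$ with independent, identically and continuously distributed steps [1, Theorem 1]. The lengths of the faces of its convex minorant are distributed as the cycle lengths of a uniform permutation of $q$ elements. Given the lengths, the increments of the faces are independent, and a face of length $l$ has an increment distributed as $S_l$.

**Lemma 2.2.** *Let $K$ have length $L\ge1$, and let $h$ vary by at most $C_1L^{-1/2}$ in its interior. Let $K'\subset K$ be an interval at distance at least $\eta L$ from the ends of $K$. Under $\mathbb P$, with constants depending on $C_1$ and $\eta$:*

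1. *The probability that $K'$ contains at least $k$ $K$-vertices is at most $Ce^{-ck}$.*
2. *For fixed $0<\theta<1$, the probability that two of them lie within distance $\theta L$ is at most $C\theta^{1/8}+o(1)$, as $L\to\infty$.*

**Proof.** The image of $\xi\cap K$ under $\tau$ is a Poisson process whose intensity is constant up to a factor $1+O(L^{-1/2})$. Its likelihood ratio with respect to the homogeneous process of the same total mass has bounded second moment. By the Cauchy–Schwarz inequality, it suffices to treat constant $h$, with $\theta^{1/4}$ in place of $\theta^{1/8}$.

Given that $K$ contains $q$ points, they are a rescaled copy of a walk $S_1,\dots,S_q$ with standard exponential steps. The $K$-vertices are the vertices of its convex minorant. Outside an event of probability $Ce^{-cL}$, we have $L/2\le q\le2L$, and all points of $K'$ have indices in $[cq,(1-c)q]$.

The face that ends at a vertex $v$ has slope between $S_v/v$ and $(S_q-S_v)/(q-v)$. Let $1\le k\le4L$ and $\varepsilon=\sqrt{k/q}$. Apply the exponential maximal inequality to the reversed martingale $S_i/i$, from both ends of the walk. It shows that, outside an event of probability $Ce^{-ck}$, all faces ending at an index in $[cq,(1-c)q]$ have slope in $[1-\varepsilon,1+\varepsilon]$.

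Count the faces with slope in this interval and at most $l_0$ steps. The factorial moments of cycle counts are at most those of independent Poisson variables with means $1/l$. So the $p$th factorial moment of our count is at most $\mu^p$, where
$$\mu=\sum_{l\le l_0}l^{-1}\mathbb P\{|S_l/l-1|\le\varepsilon\}\le C\varepsilon\sqrt{l_0}.$$
With $l_0=q$, the count reaches $k$ with probability at most $(C\sqrt k)^k/k!$. This proves (1) for $k\le4L$. For larger $k$, use the Poisson tail of $\xi(K)$.

With probability $1-o(1)$, every face of length at most $\theta L$ has at most $4\theta q$ steps. Taking $l_0=4\theta q$ and $k=\theta^{-1/2}$ proves (2). $\square$

**Decomposition.** Fix an interval $T\subset(0,n]$, and let $J_T$ be the number of blocks that meet it. Except in the proof of Theorem 1.3, $T$ will be all of $(0,n]$. Let $N$ and $N_j$ count the vertices in $T$ and in $T\cap I_j$; from now on the subscripts $i,j$ always refer to blocks.

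Let $N_j^{(r)}$ count the $K$-vertices in $T\cap I_j$, where $K$ consists of the blocks with indices in $[j-r,j+r]$. Put
$$Y_j=\Delta_{j,1}=N_j^{(1)},\qquad \Delta_{j,r}=N_j^{(r)}-N_j^{(r-1)}\quad(r\ge2).$$
The term $\Delta_{j,r}$ depends only on the blocks in its *support* $[j-r,j+r]\cap[1,J]$. By (V),
$$N=\sum_{j,r}\Delta_{j,r},\qquad \sum_r|\Delta_{j,r}|\le2Y_j.$$

If $H\ge0$ does not depend on $\xi$ in a set of measure $\mu\ge1$, then
$$E_nH\le C\sqrt{n/\mu}\;EH, \tag{2.7}$$
because the point probabilities of a Poisson variable with mean $\mu$ are at most $C\mu^{-1/2}$.

Under both $\mathbb P$ and $\mathbb P_n$ we now have
$$Ee^{cY_j}\le C,\qquad \mathbb P\{\Delta_{j,r}\ne0\}\le Ce^{-cr},\qquad \|\Delta_{j,r}\|_2\le Ce^{-cr}. \tag{2.8}$$
Under $\mathbb P$, the first bound follows from Lemma 2.2 if $m_j\ge2$, and from $Y_j\le M_j$ otherwise. It passes to $\mathbb P_n$ by (2.7), since $|\bar I_j|\le n/2$ for $n\ge6$; for smaller $n$ it is trivial. The second bound follows from (V) and Lemma 2.1, and the third from the first two.

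Write $\bar M_j=(M_j-m_j)/\sqrt{m_j}$. Terms with disjoint supports are independent under $\mathbb P$, so
$$|\operatorname{cov}(N_i,N_j)|+|\operatorname{cov}(N_i,\bar M_j)|\le Ce^{-c|i-j|}. \tag{2.9}$$

The lower bound for the variance must survive conditioning on $M$. We therefore prove it in the following form.

**Lemma 2.3.** *There are absolute constants $\beta_0,J_0>0$ such that, if $|\beta|\le\beta_0$ and $J_T\ge J_0$, then*
$$\operatorname{var}(N-\beta M)\ge cJ_T.$$

**Proof.** Divide the blocks contained in $T$ into groups of $L$ consecutive blocks, discarding a remainder. The conditional expectations of $N-\beta M$ given the different groups are its first-order Hoeffding projections, so their variances add up to at most $\operatorname{var}(N-\beta M)$. It suffices to bound each of these variances from below. We choose the constants in the order $H,k,\eta,m_0,L,\beta_0$.

*Case 1: some block $I_j$ of the group, other than its first or last, has length $m\ge m_0$.* It is enough to condition on $\xi\cap\bar I_j$. The centered conditional expectation is $\varphi-\beta D$, where
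$$\varphi=E(N\mid\xi\cap\bar I_j)-EN,\qquad D=\xi(\bar I_j)-|\bar I_j|.$$
By (2.8), $\|\varphi\|_2\le C$. So its variance is at least $1$ if $|\beta|\sqrt m$ exceeds an absolute constant $C_2$. Assume from now on that $|\beta|\sqrt m\le C_2$.

Put $x=x_{j-1}$, and let $a$ be the midpoint of $\mathcal A(x)$. Let $A$ be the event that $|M_{j\pm1}-m_{j\pm1}|\le\sqrt m$ and
$$\big|m^{-1/2}\{X_a(x+ms)-X_a(x)\}-Hs(1-s)\big|\le\eta,\qquad0\le s\le1.$$
The rescaled drift is a Lipschitz function with bounded Lipschitz constant. Donsker's theorem and compactness therefore give $\mathbb P(A)\ge c(H,\eta)>0$ for $m\ge m_0$.

Replacing $a$ by $a+\zeta\delta$, with $|\zeta|\le1/4$, adds $\zeta\delta\sqrt m\,s+o(1)$ to the rescaled path. Here $1/5\le\delta\sqrt m\le1$. For small $\eta$ and large $m_0$, it follows that on $A$ any $k$ equally spaced values of $\zeta$ in $[-1/4,1/4]$ give $k$ distinct maximizers over $I_j$. Each maximum exceeds the values at both ends of the block by at least $(H/4-3)\sqrt m$.

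By (2.2) and (2.4), the overshoots to the left and right of $I_j$, at $\zeta=\pm1/4$, are of order $\sqrt m$. They are independent of $\xi\cap I_j$, and the conditions on $M_{j\pm1}$ have probability at least $c$. So we can fix an absolute $H$ such that, given $A$, both $U(a-\delta/4)$ and $U(a+\delta/4)$ lie in $I_j$ with probability at least $1/2$. Hence
$$E(N_j\mid A)\ge k/2.$$

We now show that the number of vertices lost elsewhere is bounded independently of $k$ and $\eta$. On $A$, every interval $K\subset I_j$ satisfies $|\xi(K)-|K||\le H'\sqrt m$, where $H'$ depends only on $H$. Let $A^+$ be the event that this holds with $1$ in place of $H'$, and that
$$|M_{j+1}-m_{j+1}|\le\sqrt m,\qquad M_{j-1}\ge m_{j-1}+(H'+2)\sqrt m .$$
Then $\mathbb P(A^+)\ge c(H)$. By adding uniform points to $I_{j-1}$, we can couple the laws given $A$ and given $A^+$ so that they agree outside $I_{j-1}\cup I_j$, and so that $\xi(x_{j-2},w]$ is at least as large under $A^+$ for every $w$. Raising the path to the right of a point can only stop it from being a vertex. Thus, by (2.8),
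$$\sum_{i\le j-2}E(N_i\mid A)\ge\sum_{i\le j-2}E(N_i\mid A^+)\ge\sum_{i\le j-2}EN_i-\frac{C}{\mathbb P(A^+)}.$$

For $i\ge j+2$, use instead the event with the same condition on $I_j$, with $|M_{j-1}-m_{j-1}|\le\sqrt m$, and with $M_{j+1}\le m_{j+1}-(H'+2)\sqrt m$. The coupling now removes points from $I_{j+1}$ and lowers every $\xi(w,x_{j+1}]$. This can only remove vertices to the right of $x_{j+1}$, so the same bound holds.

The three central blocks have $\sum EN_i\le C$, and $|\beta D|\le C_2(H'+2)$ on $A$. Hence
$$E(\varphi-\beta D\mid A)\ge k/2-C(H).$$
Choose $k$ so that this is at least $1$. The variance is then at least $\mathbb P(A)$.

*Case 2: all the inner blocks of the group are shorter than $m_0$.* Let $A$ be the event that they are empty, so that $\mathbb P(A)\ge e^{-Lm_0}$. The two outer blocks contain at most $4m_0$ points on average.

If $i$ is at distance $r\ge2$ from the inner indices, then $N_i\le N_i^{(r-1)}$. This bound is independent of $A$ and has mean at most $EN_i+Ce^{-cr}$. By Lemma 2.1, the group contains at least $cL$ vertices on average. Therefore
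$$E(N\mid A)\le EN-cL+4m_0+C\le EN-2$$
for large $L$. With $\beta_0=1/(Lm_0)$, conditioning on $A$ lowers the mean of $N-\beta M$ by at least $1$. The variance is again at least $\mathbb P(A)$. $\square$

Next we use a cluster expansion to control all cumulants at once.

**Lemma 2.4.** *There is an absolute $\varepsilon>0$ with the following property. If $N'$ is the sum of any collection of the terms $\Delta_{j,r}$, then for complex $|z|,|w_j|\le\varepsilon$,*
$$E\exp\Big\{zN'+\sum_jw_j\bar M_j\Big\}=\exp\Big\{\sum_AG_A\Big\}.$$
*The last sum is over intervals $A\subset\{1,\dots,J\}$. The function $G_A$ is analytic in $z$ and $(w_j)_{j\in A}$, depends on no other variable, and satisfies $|G_A|\le Ce^{-c|A|}$. At $w=0$ it vanishes unless $A$ contains the support of a term of $N'$.*

**Proof.** Regard $w_j\bar M_j$ as a term of radius $0$ with support $\{j\}$. Write the exponential as $\prod_b(1+q_b)$, with one factor for each term $b$. By (2.8), a term of radius $r$ satisfies $\|q_b\|_3\le C\varepsilon e^{-cr}$.

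Expand the product, and group the chosen terms into components connected through overlapping supports. By independence, the expectation equals
$$\sum\omega(\gamma_1)\cdots\omega(\gamma_p),$$
summed over families of disjoint intervals. Here $\omega(\gamma)$ is the sum of $E\prod q_b$ over the connected families whose supports have union $\gamma$.

Each such family contains a minimal cover $b_1,\dots,b_k$ of $\gamma$, ordered from left to right. The supports with odd indices are disjoint, and so are those with even indices. Summing over the other members of the family contributes at most
$$\prod(1+|q_b|)\le\exp\Big\{\varepsilon\sum_{j\in\gamma}(2Y_j+|\bar M_j|)\Big\}.$$
Summands whose indices differ by at least three are independent. Given $\kappa>0$, the $L^3$ norm of this bound is therefore at most $e^{\kappa|\gamma|}$ if $\varepsilon$ is small. Hölder's inequality with three factors gives
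$$|\omega(\gamma)|\le e^{\kappa|\gamma|}\sum_{\text{covers}}\ \prod_{i=1}^k\|q_{b_i}\|_3 .$$

Each $b_i$ contains the first site not covered by its predecessors. A given site lies in at most $2r+1$ supports of radius $r$. Fixing $\kappa$ small and then taking $\varepsilon$ small, we obtain
$$e^{3\kappa|\gamma|}|\omega(\gamma)|\le\sum_{k\ge1}\Big(\sum_{r\ge0}(2r+1)\,C\varepsilon\, e^{-cr+4\kappa(2r+1)}\Big)^k\le C\varepsilon .$$
So for small $\varepsilon$ and every $\gamma$,
$$\sum_{\gamma'\cap\gamma\ne\emptyset}|\omega(\gamma')|e^{2\kappa|\gamma'|}\le\kappa|\gamma|.$$

Under this condition, the theorem of Kotecký and Preiss [8] states that the sum over disjoint families is nonzero and that its logarithm is a sum over clusters of overlapping intervals. Each cluster term is analytic in the weights of its own intervals, and vanishes if one of them is zero. The absolute values of the terms meeting a given site, multiplied by $e^{\kappa\sum|\gamma_i|}$, add up to at most $\kappa$. Let $G_A$ be the sum of the cluster terms with union $A$. $\square$

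**Theorem 2.1.** *Let $\Lambda(T)=\int_Tdx/R(x)$. If $\Lambda(T)\ge C$, then under $\mathbb P$*
$$EN\asymp\operatorname{var}N\asymp\Lambda(T),\qquad d(N)\le C/\sqrt{\Lambda(T)}.$$

**Proof.** We have $J_T\asymp\Lambda(T)$. The bounds for the mean follow from Lemma 2.1 and (2.8). Those for the variance follow from Lemma 2.3 and (2.9). Lemma 2.4 at $w=0$ and Cauchy's estimates give
$$\log Ee^{iu(N-EN)}=-\tfrac12u^2\operatorname{var}N+O(|u|^3J_T),\qquad|u|\le\varepsilon/2 .$$
Now apply Esseen's smoothing inequality on an interval $|u|\le c$. $\square$

The following lemma allows us to pass to Brownian motion.

**Lemma 2.5.** *Consider a sequence of models and intervals $K_n=y_n+L_n[s_0,s_1]$, with $L_n\to\infty$. Suppose that*
$$\sqrt{L_n}\,\{a_n-h(y_n+L_ns)\}\to\Psi'(s)$$
*boundedly and almost everywhere, where $\Psi$ is concave and Lipschitz. Under $\mathbb P$, the rescaled $K_n$-vertices in $(s_0,s_1)$ converge in distribution to the vertices of the majorant of $W+\Psi$ on $[s_0,s_1]$. The convergence is joint with that of the centered counting process to $W$, and the moments of the counts in compact subintervals converge.*

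**Proof.** The rescaled increments of $X_{a_n}$ converge in distribution to those of $W+\Psi$, and the normalized function $\tau$ converges uniformly to the identity. Choose a coupling with almost sure uniform convergence.

The majorant of Brownian motion is piecewise linear and touches the path only at its vertices. These accumulate only at the end points, and almost surely avoid any given interior point [3, 11]. By the Cameron–Martin theorem, the same is true for $W+\Psi$.

Each vertex of the limit is the unique maximizer after subtracting some linear function, so it is a limit of $K_n$-vertices. Conversely, an interior limit of $K_n$-vertices is a point of contact, and hence a vertex. By Lemma 2.2(2), the probability that two $K_n$-vertices approach the same vertex tends to zero. Lemma 2.2(1) gives the convergence of moments. $\square$

**Proof of Theorem 1.3.** Every nondecreasing bounded $\ell$ on $(0,1)$ defines a nonincreasing density through $Q'=e^\ell$. Take $\ell=-\Psi'/\sqrt n$. Then $\rho(np)=n\rho_\Psi(p)$, so $\Lambda([ns,nt])\to\Lambda$. Apply Theorem 2.1 with $T=[ns,nt]$, and let $n\to\infty$ using Lemma 2.5 with $K_n=[0,n]$. $\square$

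## 3. The jumps of the Grenander estimator for an arbitrary density

In this section $T=(0,n]$. We condition on $M=n$ by Fourier inversion, as in the classical conditional limit theorems [7]. The difficulty is that the blocks can have very different lengths, and a single block may contain a positive fraction of the sample. We therefore remove the influence of about $\log J$ of the longest blocks. Their counts are then independent of the statistic, and they supply the smoothing that the inversion needs.

**Proof of Theorem 1.1.** Part (1) follows from Lemma 2.1, (2.8) and $N_n\ge1$. Part (3) is Theorem 2.1 when $\Lambda_n$ is large. Otherwise $n$ is bounded, and it suffices to add that $\operatorname{var}N\ge\mathbb P\{N=0\}(EN)^2\ge c$.

We turn to (2). If $c_0$ is small, then $J/n$ is small. Also $n\ge1/c_0$, so $J\ge c\log n$ is large. The variance of $N-\beta M$ is least at $\beta=\operatorname{cov}(N,M)/n$, and this value satisfies $|\beta|\le C\sqrt{J/n}\le\beta_0$. By Lemma 2.3,
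$$\sigma^2:=\operatorname{var}N-\operatorname{cov}(N,M)^2/n\asymp J. \tag{3.1}$$

*Step 1: removing the longest blocks.* Let $\mathcal S$ consist of the indices of the $k=\lceil C_0\log J\rceil$ longest blocks, where the absolute constant $C_0$ is chosen in Step 2. Let $B$ be the least of their lengths and $\mu$ their total length. Then $\mu\ge kB$ and $\mu\ge n/J$.

Let $N^*$ be the sum of the terms $\Delta_{j,r}$ whose supports avoid $\mathcal S$, and let $D=N-N^*$. By (2.8), $\|D\|_2\le Ck$ under both $\mathbb P$ and $\mathbb P_n$. We claim that
$$\mathbb P_n\{|D|>C\log J\}\le C/J. \tag{3.2}$$

Let $j_0$ be the index of the longest block, and let $r_0$ be a large multiple of $\log J$. By (2.8), with $\mathbb P_n$-probability at least $1-C/J$ all terms of radius greater than $r_0$ vanish. In that case
$$|D|\le|D'|+2\sum_{|j-j_0|\le r_0}Y_j ,$$
where $D'$ is the sum of the terms of $D$ whose supports avoid $j_0$.

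Lemma 2.4 gives $Ee^{\pm\varepsilon D'}\le e^{Ck}$, since only intervals $A$ that meet $\mathcal S$ contribute. The sum of the $Y_j$ with $2\le|j-j_0|\le r_0$ has an exponential moment at most $e^{Cr_0}$. Neither variable depends on the block $I_{j_0}$, so by (2.7) passing to $\mathbb P_n$ costs only a factor $C\sqrt J$. The three remaining $Y_j$ have exponential moments under $\mathbb P_n$. Markov's inequality now gives (3.2).

*Step 2: Fourier inversion.* Put
$$\tilde N=N^*-EN^*,\quad v_*=\operatorname{var}N^*,\quad \gamma_*=\operatorname{cov}(N^*,M),\quad \sigma_*^2=v_*-\gamma_*^2/n.$$
Then $v_*\le CJ$ and $|\sigma_*-\sigma|\le Ck$. With $\chi(z,v)=E\exp\{z\tilde N+iv(M-n)\}$,
$$E_ne^{z\tilde N}=\frac1{2\pi\,\mathbb P\{M=n\}}\int_{-\pi}^{\pi}\chi(z,v)\,dv .$$
We consider $z$ in the set
$$\mathcal Z=\{|z|\le J^{-1/2}\}\cup\{iu:|u|\le\varepsilon_1\},$$
where $\varepsilon_1$ is a small absolute constant.

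First let $|v|\le\varepsilon_1B^{-1/2}$. Apply Lemma 2.4 with $w_j=iv\sqrt{m_j}$ for $j\notin\mathcal S$, and $w_j=0$ for $j\in\mathcal S$. The blocks in $\mathcal S$ contribute a separate factor that does not depend on $z$.

The Taylor remainder of $G_A(z,w)-G_A(0,w)$ after second order is at most
$$Ce^{-c|A|}\,|z|\,\big(|z|+\max_{j\in A}|w_j|\big)^2.$$
Also $\log\chi(0,v)=n(e^{iv}-1-iv)$. Summing over $A$ gives $\chi=e^{P+\mathcal E}$, where
$$P=\tfrac12v_*z^2+i\gamma_*zv-\tfrac12nv^2,\qquad|\mathcal E|\le C\big(|z|^3J+|z|v^2n+|v|^3n\big).$$

Since $\sigma_*^2\asymp v_*\asymp J$, we have $\operatorname{Re}P\le C-c(|z|^2J+v^2n)$ on $\mathcal Z$. For small $\varepsilon_1$, the term $|\mathcal E|$ uses up at most half of this decay. Since $J\le n$, it follows that
$$|\chi-e^P|\le CJ^{-1/2}e^{-cv^2n}.$$

Now let $\varepsilon_1B^{-1/2}<|v|\le\pi$. The independent blocks in $\mathcal S$ give
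$$|\chi(z,v)|\le e^{-\mu(1-\cos v)}\,Ee^{\tilde N\operatorname{Re}z}\le Ce^{-c\mu v^2}.$$
The integral over this range is at most $C\mu^{-1/2}e^{-ck}\le C(nJ)^{-1/2}$, if $C_0$ is large. The same bound holds for the integral of $|e^P|$ over $|v|>\varepsilon_1B^{-1/2}$.

Finally, $\int_{\mathbb R}e^P\,dv=\sqrt{2\pi/n}\;e^{\sigma_*^2z^2/2}$ and $\mathbb P\{M=n\}=(2\pi n)^{-1/2}(1+O(1/n))$. We conclude that
$$\sup_{z\in\mathcal Z}\big|E_ne^{z\tilde N}-e^{\sigma_*^2z^2/2}\big|\le CJ^{-1/2}. \tag{3.3}$$

*Step 3: conclusion.* Cauchy's estimates on the disc in $\mathcal Z$ give $E_n\tilde N=O(1)$ and $E_n\tilde N^2=\sigma_*^2+O(\sqrt J)$. Adding $D$, we obtain
$$E_nN=EN+O(\log J),\qquad\sqrt{\operatorname{var}_nN}=\sigma+O(\log J). \tag{3.4}$$

By Schwarz's lemma, the difference in (3.3) is at most $C|z|$ on the disc. Esseen's inequality therefore bounds the Kolmogorov distance between $\tilde N/\sigma_*$ and $N(0,1)$, under $\mathbb P_n$, by $CJ^{-1/2}\log J$. By (3.2) and (3.4), adding $D$ and correcting the mean and variance costs at most the same order. $\square$

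**Proof of Theorem 1.2.** Let $e_j$ be any one of
$$EN_j,\qquad\operatorname{cov}(N_j,N),\qquad\operatorname{cov}(N,\bar M_j)^2 .$$
These are bounded, by (2.8) and (2.9). If $j(p)$ is the index of the block containing $np$, then
$$n^{-1/3}\sum_je_j=\int_0^1e_{j(p)}\,\frac{n^{2/3}}{m_{j(p)}}\,dp. \tag{3.5}$$
We apply dominated convergence to this integral.

*Domination.* Put $b=\min(p,1-p)$ and
$$\mathcal M(p)=\sup_{0<s<b/2}\frac{\ell(p+s)-\ell(p-s)}{s}.$$
If $R=R(np)<nb/2$, the definition of $\rho$ gives $R(R\mathcal M/n)^2\ge1$. Otherwise $R\ge\max(1,nb/2)\ge(nb/2)^{2/3}$. In both cases,
$$n^{2/3}/R(np)\le\mathcal M(p)^{2/3}+(2/b)^{2/3}.$$

The function $\ell$ is monotone and belongs to $L^{2+\eta}(0,1)$. Its increase over $[2^{-k-2},1-2^{-k-2}]$ is therefore $O(2^{k/(2+\eta)})$. The weak type $(1,1)$ inequality for the maximal function of the measure $d\ell$ gives
$$\int_{2^{-k-1}<b\le2^{-k}}\mathcal M^{2/3}\,dp=O\big(2^{-k/3}\,2^{2k/(3(2+\eta))}\big),$$
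which is summable in $k$. So the integrand in (3.5) is dominated, and $J=O(n^{1/3})$.

*The pointwise limit.* If $\ell'(p)=0$, then $\rho(np)/n^{2/3}\to\infty$, and the integrand tends to zero.

Suppose that $0<\ell'(p)<\infty$, and put $L_n=(2n/\ell'(p))^{2/3}$. Locally uniformly in $s$,
$$\sqrt{L_n}\,\{h(np)-h(np+L_ns)\}\to-2s,\qquad\rho(np+L_ns)/L_n\to16^{-1/3}.$$
So the blocks near $np$ have length $\sim\lambda L_n$, where $\lambda=16^{-1/3}/8$.

Let $\nu_i$ be the number of vertices in $(i\lambda,(i+1)\lambda]$ of the majorant of $W(t)-t^2$ on $\mathbb R$. This sequence is stationary, because adding a linear function does not change the vertices. Apply Lemma 2.5 on a large window, with the origin at the left end of the block $j=j(p)$. By Lemma 2.1 and (V), the window can then be removed, uniformly in $n$. Thus $(N_{j+i})_i$ and $\bar M_j$ converge, in finite-dimensional distributions and moments, to $(\nu_i)_i$ and $W(\lambda)/\sqrt\lambda$.

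By (2.9), the three choices of $e_{j(p)}$ converge to
$$E\nu_0,\qquad\sum_i\operatorname{cov}(\nu_0,\nu_i),\qquad\lambda^{-1}\Big\{\sum_i\operatorname{cov}(\nu_i,W(\lambda))\Big\}^2.$$
The last limit is zero. Indeed, reflection about $\lambda/2$ exchanges $\nu_i$ and $\nu_{-i}$ and changes the sign of $W(\lambda)$.

The jumps of $V$ in $(0,t]$ correspond to the vertices in $(V(0),V(t)]$. The stationary variables $V(t)-t$ have all moments [5], and so do the $\nu_i$. The number of these jumps therefore differs from the number of vertices in $(0,t]$ by a variable that is bounded in $L^2$. So the first two limits are $k_1\lambda$ and $k_2\lambda$.

The integrand in (3.5) thus converges almost everywhere to $(\ell'/2)^{2/3}$ times $k_1$, $k_2$ and $0$, respectively. Since $\ell'=(|f'|/f^2)\circ Q$ almost everywhere,
$$\int_0^1(\ell'/2)^{2/3}\,dp=\mathcal I(f).$$
By the Cauchy–Schwarz inequality,
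$$\operatorname{cov}(N,M)^2/n\le\sum_j\operatorname{cov}(N,\bar M_j)^2=o(n^{1/3}).$$
The theorem now follows from (3.1) and (3.4). $\square$

**Remark 3.1.** Theorem 1.2 covers the triangular and exponential densities. These were simulated in [6], but lie outside the conditions stated there. Combining Theorems 1.1 and 1.2 also shows that $k_2>0$, for which [6] gave numerical evidence.

**Remark 3.2.** Other orders of growth occur, and Theorem 1.1 gives normality for all of them.

- A step density with $k$ steps has $\Lambda_n\sim2k\log n$.
- If $\ell$ is the Cantor function and $\alpha=\log2/\log3$, then $\mathcal I(f)=0$ and $\Lambda_n\asymp n^{\alpha/(1+2\alpha)}$.
- If $\ell(p)=(1-p)^{-\alpha}$ with $\alpha>1/2$, then $\rho\le1$ on a final interval of length of order $n^{\alpha/(1+\alpha)}$. Hence $n^{-1/3}EN_n\to\infty$, and the exponent $2+\eta$ in Theorem 1.2 cannot be replaced by any exponent below $2$.

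**Remark 3.3.** Some restriction like $EN_n\le c_0n$ is needed in a bound that is uniform in $f$. If $\ell(p)=ap$ and $a\to\infty$ with $n$ fixed, every observation is a vertex with probability tending to one, and the variance tends to zero.

## 4. Concluding remarks

The logarithmic law of [14] and the cube root law of [6] are two cases of one theorem. For any concave drift, the local scale $\rho$ divides the line into blocks that carry a bounded number of vertices on average. The dependence between blocks decays exponentially, at a rate that does not depend on the drift. Smoothness is not needed for normality, and only the absolutely continuous part of $f$ contributes to the coefficient of $n^{1/3}$.

Two points remain open here. First, for a fixed sample size our bound contains a factor $\log\Lambda_n$, which is absent in the Poisson and Brownian cases. We expect that it can be removed, but have not proved this. Second, our limit theorem is centered at $EN_n$. Centering at $k_1\mathcal I(f)n^{1/3}$ requires an error $o(n^{1/6})$ in Theorem 1.2, which cannot hold without further conditions, as the Cantor example shows.
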